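\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Symmetric monotone metrics on the state space of a single quantum system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classification of symmetric monotone metrics by Morozova, Chentsov, Petz and Hansen presupposes a metric in every dimension. We require monotonicity only under the stochastic mappings of one $n$-level system into itself. For $n\ge4$ such a metric is still described by a function of one variable, this function is matrix concave of order $n-2$, and Hansen's formula holds with a relative error $O(\sqrt n\,2^{-n})$. The order $n-2$ is best possible, and the error cannot decay faster than exponentially. Conversely, matrix monotonicity of order $2n-2$ is sufficient for monotonicity of the metric.
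\end{abstract}

\section{Introduction}

A Riemannian metric on a space of quantum states tells how well neighbouring states can be distinguished, and it should not increase when the states are exposed to noise. Let $\mathcal M_n$ be the set of positive definite density matrices in $M_n=M_n(\mathbf C)$. Noise is described by stochastic mappings, that is, by completely positive trace preserving linear maps.

Morozova and Chentsov \cite{MC} and Petz \cite{Petz} studied continuous families of metrics, one on each $\mathcal M_n$, which decrease under all stochastic mappings $M_p\to M_q$. They found that these are the families given, in a basis where $\rho=\diag(\lambda_1,\dots,\lambda_n)$, by
\begin{equation}\label{metric}
K_\rho(A)=\sum_{i,j=1}^n c(\lambda_i,\lambda_j)|A_{ij}|^2,\qquad c(x,y)=\frac1{yf(x/y)},
\end{equation}
where $f\colon\mathbf R_+\to\mathbf R_+$ is operator monotone and \emph{symmetric}, meaning that $f(t)=tf(t^{-1})$. Hansen \cite[Theorem 2.2]{Hansen} then proved that the functions $c$ obtained in this way are exactly the functions
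\begin{equation}\label{Hansen}
c_h(x,y)=\frac{C_0}{x+y}\exp\int_0^1\frac{1-\lambda^2}{1+\lambda^2}\cdot\frac{x^2+y^2}{(x+\lambda y)(\lambda x+y)}\,h(\lambda)\,d\lambda,
\end{equation}
where $C_0>0$ and $h\colon[0,1]\to[0,1]$ is measurable.

This classification says nothing about a metric which is given on one state space only. Its necessity part passes through auxiliary systems of arbitrarily large dimension. Its sufficiency part applies $f$ to operators on the $n^2$-dimensional space $M_n$, so that Petz's argument calls for matrix monotonicity of order at least $n^2$. The later versions known to us also quantify over all dimensions. This includes the convexity criteria of Hiai and Petz \cite{HP} and the classification of Yamagata \cite{Yam}, which dispenses with continuity but admits trace decreasing maps.

In this paper we fix the dimension. By a \emph{metric on $\mathcal M_n$} we mean an assignment to each $\rho\in\mathcal M_n$ of a positive definite quadratic form $K_\rho$ on the real space of traceless self-adjoint matrices. No continuity or measurability is assumed. The metric is \emph{monotone} if
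\begin{equation}\label{monotone}
K_{T(\rho)}(T(A))\le K_\rho(A)
\end{equation}
for all $\rho$ and $A$ and every stochastic mapping $T\colon M_n\to M_n$ with $T(\rho)\in\mathcal M_n$. Each member of a symmetric monotone metric in the sense of \cite{Hansen} restricts to such a metric. Our main result, Theorem \ref{main}, shows that this much weaker hypothesis already forces (\ref{metric}), and that it forces (\ref{Hansen}) up to an exponentially small error.

Some of our tools have a history. Proving monotonicity by completing squares in resolvents is the method of Lesniewski and Ruskai \cite{LR}, and Scandi, Abiuso, Surace and De Santis \cite{SASD} wrote the rate of contraction under a Lindblad generator as a sum of squared commutators. Testing matrix monotonicity of finite order against non-negative rational functions goes back to Sparr \cite{Sparr}, see also \cite{AKS}. We use the form of this test due to Hein\"avaara \cite{Hei}.

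\section{Statement of the main results}

Let $\mathcal F_n$ be the set of symmetric functions $f\colon\mathbf R_+\to\mathbf R_+$ for which (\ref{metric}) is a monotone metric on $\mathcal M_n$. Let $\mathcal P_m$ and $\mathcal C_m$ be the sets of positive symmetric functions which are monotone, respectively concave, on the positive definite $m\times m$ matrices. These classical sets form a chain
\begin{equation}\label{chain}
\mathcal P_{m+1}\subseteq\mathcal C_m\subseteq\mathcal P_m\qquad m\ge1,
\end{equation}
as we recall after Lemma \ref{compression}.

\begin{theorem}\label{main}
Let $n\ge4$ and let $K$ be a monotone metric on $\mathcal M_n$. Then $K$ is given by (\ref{metric}) for a unique positive symmetric function $f$, and $f$ is matrix concave of order $n-2$. Furthermore, there is a function $c_h$ of the form (\ref{Hansen}) such that
\begin{equation}\label{error}
\left|\frac{c_h(x,y)}{c(x,y)}-1\right|\le 1100\,\sqrt n\;2^{-n}\qquad x,y>0.
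\end{equation}
\end{theorem}

\begin{proof}
Combine Propositions \ref{form}, \ref{concave} and \ref{approximation} with (\ref{chain}).
\end{proof}

In the opposite direction an order linear in $n$ is enough.

\begin{theorem}\label{sufficient}
Let $n\ge2$ and $f\in\mathcal P_{2n-2}$. Then the forms (\ref{metric}) decrease under every stochastic mapping $M_p\to M_q$ with $p,q\le n$. In particular $f\in\mathcal F_n$.
\end{theorem}

The proof is given in Section \ref{defects}. The next result shows that the order in Theorem \ref{main} is optimal, and that the error must be at least exponential in $-n$.

\begin{theorem}\label{optimal}
Let $n\ge4$.
\begin{enumerate}[(i)]
\item There is a smooth function in $\mathcal F_n$ which is not in $\mathcal C_{n-1}$.
\item There is a smooth function in $\mathcal P_{n-1}$ which is not in $\mathcal F_n$.
\item There is a smooth function in $\mathcal F_n$ whose associated function $c$ satisfies $\sup|c_h/c-1|\ge e^{-6\pi n}$ for every $c_h$ of the form (\ref{Hansen}).
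\end{enumerate}
\end{theorem}

\begin{proof}
The three functions are constructed in Section \ref{examples}.
\end{proof}

\begin{corollary}\label{hierarchy}
For $n\ge4$ we have $\mathcal P_{2n-2}\subseteq\mathcal F_n\subseteq\mathcal C_{n-2}$, and $\mathcal F_n$ is equal to none of the sets $\mathcal P_m$ and $\mathcal C_m$. The sequence $\mathcal F_4,\mathcal F_5,\dots$ is strictly decreasing, and its intersection corresponds exactly to the functions (\ref{Hansen}).
\end{corollary}

\begin{proof}
Every member of the chain (\ref{chain}) either lies in $\mathcal C_{n-1}$ or contains $\mathcal P_{n-1}$. Both possibilities are excluded for $\mathcal F_n$ by Theorem \ref{optimal}. A stochastic mapping $T$ of $M_n$ extends to $M_{n+1}$ by pinching to $M_n\oplus\mathbf C$ and then applying $T\oplus\mathrm{id}$. Testing this extension on $(\rho\oplus1)/2$ and $A\oplus0$ gives $\mathcal F_{n+1}\subseteq\mathcal F_n$. The inclusion is strict because $\mathcal F_{n+1}\subseteq\mathcal C_{n-1}$. The remaining statements follow from Theorems \ref{main} and \ref{sufficient} and Hansen's theorem.
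\end{proof}

Thus every dimension imposes a new restriction. Formula (\ref{Hansen}) is the limiting case of Theorem \ref{main}, and it does not hold exactly in any finite dimension $n\ge4$.

\begin{remark}\rm
One might have hoped that monotonicity in dimension $n$ were equivalent to matrix monotonicity or matrix concavity of some order. Corollary \ref{hierarchy} disproves this, but we have not found an exact description of $\mathcal F_n$. The least $m$ with $\mathcal P_m\subseteq\mathcal F_n$ lies between $n$ and $2n-2$, and we leave its value open, as well as the best exponent in (\ref{error}). Theorem \ref{main} makes no claim for $n=2$ or $n=3$.
\end{remark}

\section{Reduction to a function of one variable}

If two pairs $(\rho,A)$ and $(\sigma,A')$ can be carried into each other by stochastic mappings, then $K_\rho(A)=K_\sigma(A')$. In particular, a monotone metric is unitarily covariant. We denote the matrix units by $E_{ij}$.

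\begin{proposition}\label{form}
A monotone metric on $\mathcal M_n$, $n\ge4$, is given by (\ref{metric}) for a unique positive symmetric function $f$.
\end{proposition}

\begin{proof}
Let $\rho=\diag(\lambda)$. Averaging over the diagonal unitaries gives
\[
K_\rho(A)=G_\lambda(a)+\sum_{i\ne j}c_{ij}(\lambda)|A_{ij}|^2,\qquad c_{ij}=c_{ji}>0,
\]
where $a$ is the diagonal of $A$ and $G_\lambda$ is a quadratic form. Put $P=E_{11}+E_{22}$ and let $\tau$ be a diagonal state with support $1-P$. The mappings $X\mapsto PXP+\Tr((1-P)X)\,\tau$ show that $c_{12}(\lambda)$ depends only on $\lambda_1$ and $\lambda_2$. By permutation covariance $c_{ij}(\lambda)=c(\lambda_i,\lambda_j)$, where $c$ is symmetric in its two variables and defined for $x+y<1$.

We next prove that $c$ is homogeneous. Take $x,y>0$, with $x+y=1$ if $n=4$ and with $x+y<1$ if $n>4$. Write matrices in blocks $X^{ij}$ with respect to $\mathbf C^2\oplus\mathbf C^2\oplus\mathbf C^{n-4}$, and define for $0<\theta<1$
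\begin{gather*}
T_\theta(X)=\theta(X^{11}+X^{22})\oplus(1-\theta)(X^{11}+X^{22})\oplus X^{33},\\
\rho_\theta=\theta\diag(x,y)\oplus(1-\theta)\diag(x,y)\oplus\tau,\qquad A_u=uS\oplus(1-u)S\oplus0.
\end{gather*}
Here $S=E_{12}+E_{21}$, and $\tau$ is now a fixed positive definite diagonal matrix of trace $1-x-y$, absent if $n=4$. The mapping $T_\theta$ carries every pair $(\rho_{\theta'},A_u)$ into $(\rho_\theta,A_\theta)$. Hence $\gamma=K_{\rho_\theta}(A_\theta)/2$ is independent of $\theta$, and
\[
\tfrac12K_{\rho_\theta}(A_u)=u^2c(\theta x,\theta y)+(1-u)^2c((1-\theta)x,(1-\theta)y)
\]
attains its minimum $\gamma$ at $u=\theta$. Differentiation in $u$ yields $\theta c(\theta x,\theta y)=\gamma$. Thus $c$ is homogeneous of degree $-1$. It extends to the quadrant and has the form (\ref{metric}) with a unique symmetric $f$.

It remains to identify $G_\lambda$. Let $F_\lambda(a)=\sum_ia_i^2/\lambda_i$ and $e_{ij}=E_{ii}-E_{jj}$. The Markov mapping which merges the levels $i$ and $j$ and splits them again in the proportion $\lambda_i:\lambda_j$ fixes $\rho$. On the traceless diagonal matrices it is an idempotent contraction for $G_\lambda$, hence an orthogonal projection. Its kernel is spanned by $e_{ij}$, and its range is the $F_\lambda$-orthogonal complement of $e_{ij}$. Therefore each $e_{ij}$ is an eigenvector of $G_\lambda$ relative to $F_\lambda$. Since $e_{ij}+e_{jl}=e_{il}$, all the eigenvalues coincide, say $G_\lambda=b(\lambda)F_\lambda$.

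Merging the levels $3$ and $4$ and splitting them evenly is reversible on the pair $(\rho,e_{12})$, so it does not change $b(\lambda)$. We may thus assume $\lambda_3=\lambda_4$. A unitary commuting with $\rho$ then carries $e_{34}$ into $E_{34}+E_{43}$, and we obtain $b(\lambda)=\lambda_3c(\lambda_3,\lambda_3)=1/f(1)$, as required.
\end{proof}

For a matrix $B$ of order $m+1$ we let $B_0$ denote its upper left corner of order $m$. The following lemma is a finite order form of an observation of Davis \cite{Davis}.

\begin{lemma}\label{compression}
If $f(B)_0\le f(B_0)$ for every positive definite matrix $B$ of order $m+1$, then $f$ is matrix concave of order $m$.
\end{lemma}

\begin{proof}
Taking for $B$ the direct sum of a diagonal matrix and a matrix of order two, we see that $f$ is concave and hence continuous. The hypothesis is preserved by dilations and averages, so by regularization we may assume that $f$ is smooth. Let $B$ have diagonal $(t_1,\dots,t_m,t_0)$, let the other entries in its last row and column be $\varepsilon$, and let the remaining entries vanish. Then, in terms of divided differences,
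\[
f(B)_0=f(B_0)+\varepsilon^2\bigl([t_i,t_0,t_j]_f\bigr)_{i,j=1}^m+O(\varepsilon^3).
\]
These matrices of divided differences are therefore negative semi-definite for all $t_0,\dots,t_m>0$. This is the criterion of Kraus \cite{Kraus} for concavity of order $m$.
\end{proof}

We can now verify (\ref{chain}). The functions involved are continuous, being concave, or increasing with $f(t)/t$ decreasing. If $f\in\mathcal P_{m+1}$, then $B\le(B_0+\varepsilon)\oplus L$ for large $L$ gives $f(B)_0\le f(B_0+\varepsilon)$, and the lemma applies. If $f\in\mathcal C_m$ and $A<B$, we write $\theta B=\theta A+(1-\theta)A'$ with $A'>0$. This gives $f(\theta B)\ge\theta f(A)$, and we let $\theta\to1$.

\begin{proposition}\label{concave}
$\mathcal F_n\subseteq\mathcal C_{n-2}$ for $n\ge3$.
\end{proposition}

\begin{proof}
Let $B$ be positive definite of order $n-1$, let $a\in\mathbf C^{n-1}$, and set
\[
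\rho=\frac1{1+\Tr B}\begin{pmatrix}1&0\\0&B\end{pmatrix},\qquad A=\begin{pmatrix}0&a^*\\a&0\end{pmatrix}.
\]
Then $K_\rho(A)=2(1+\Tr B)\,a^*f(B)^{-1}a$. Pinching with respect to $E_{nn}$ gives
\[
a_0^*f(B_0)^{-1}a_0\le a^*f(B)^{-1}a,
\]
where $a_0$ is $a$ with its last coordinate deleted. The minimum of the right hand side over that coordinate is $a_0^*(f(B)_0)^{-1}a_0$. Hence $f(B)_0\le f(B_0)$, and Lemma \ref{compression} applies.
\end{proof}

\section{The approximate canonical representation}

From now on we put $k=1/f$. Symmetry of $f$ means $k^\#=k$, where $k^\#(t)=t^{-1}k(t^{-1})$. Note that $f$ is monotone of order $m$ if and only if $-k$ is. The regularization
\begin{equation}\label{regularization}
t\mapsto\int k(te^v)e^{v/2}\phi(v)\,dv,
\end{equation}
where $\phi$ runs through an even smooth approximate unit of compact support, shows that every function in $\mathcal P_m$ is a pointwise limit of smooth functions in $\mathcal P_m$.

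Let $\mathcal R$ be the linear span of the functions $s\mapsto(s+t)^{-j-1}$, where $t>0$ and $j\ge0$. For any smooth function $k$ we define a linear functional on $\mathcal R$ by
\[
\Lambda_k\bigl((s+t)^{-j-1}\bigr)=(-1)^jk^{(j)}(t)/j!.
\]
If $k$ is the function $\kappa_s(t)=(s+t)^{-1}$, then $\Lambda_k$ is evaluation at $s$. For a polynomial $P$ of degree less than $N$, partial fractions give
\begin{equation}\label{divided}
\Lambda_k\left(\frac{P(s)}{(s+t_1)\cdots(s+t_N)}\right)=(-1)^{N-1}[t_1,\dots,t_N]_{k(t)P(-t)}.
\end{equation}
We use the following result of Hein\"avaara \cite{Hei}. A function $g$ on an open interval is monotone of order $m$ if and only if all divided differences of $gq^2$ at $2m$ distinct points are non-negative, for every real polynomial $q$ of degree less than $m$. The same statement with $2m+1$ points characterizes convexity of order $m$.

\begin{lemma}\label{test}
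Let $f=1/k$ be smooth, positive and symmetric. The following are equivalent.
\begin{enumerate}[(i)]
\item $f\in\mathcal P_m$.
\item $\Lambda_k(R)\ge0$ for every $R\in\mathcal R$ which is non-negative on $\mathbf R_+$ and has at most $2m$ poles, counted with multiplicity.
\item $\Lambda_k(R)\ge0$ for every such $R$ of the form $P(s)/(s+\tau)^{2m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may always write $R$ with $2m$ factors in the denominator. By (\ref{divided}), $-k$ is monotone of order $m$ exactly when the inequality in (ii) holds for the numerators $q^2$. In this case $tk(t)=k(t^{-1})$ is also monotone of order $m$, which gives the inequality for the numerators $sq^2$. A polynomial of degree less than $2m$ which is non-negative on $\mathbf R_+$ is a sum of polynomials of these two types. Hence (i) and (ii) are equivalent. The mean value theorem for divided differences shows that (iii) implies (ii).
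\end{proof}

Let $\mathcal S$ be the cone of Stieltjes functions $a+\int_{[0,\infty)}(s+t)^{-1}d\mu(s)$, where $a\ge0$ and $\mu$ is a positive measure making the integral finite. By L\"owner's theorem \cite{Don} its non-zero members are the reciprocals of the positive operator monotone functions. It is invariant under $k\mapsto k^\#$. By Helly's theorem, a sequence in $\mathcal S$ which is bounded at $t=1$ has a subsequence converging pointwise to a member of $\mathcal S$.

\begin{proposition}\label{approximation}
If $n\ge4$ and $f\in\mathcal P_{n-2}$, then (\ref{error}) holds for some $c_h$.
\end{proposition}

\begin{proof}
Let $\delta=1100\sqrt n\,2^{-n}$. It is enough to find a non-zero $k_*\in\mathcal S$ with $|k_*-k|\le\delta k$. Indeed, $(k_*+k_*^\#)/2$ then satisfies the same estimate, and Hansen's theorem applies to its reciprocal.

If $n\le11$, then $\delta>1$ and we may take $k_*(t)=k(1)/(1+t)\le k(t)$. Assume $n\ge12$, so that $\delta<1$ and $k_*$ is automatically non-zero. By compactness in $\mathcal S$ it suffices to treat a pointwise approximating family of functions $f$. We first regularize and then replace $f$ by $f(t)^{1-\theta}t^{\theta/2}$ with a small $\theta>0$. This function is in $\mathcal P_{n-2}$, since weighted geometric means are monotone. We may thus assume that $k$ is smooth, that $k(t)\to0$ as $t\to\infty$, and that $tk(t)\to0$ as $t\to0$.

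Put $\ell=\lfloor(n-3)/2\rfloor$. By Lemma \ref{test}, $\Lambda=\Lambda_k$ is positive on non-negative functions with at most $4\ell+1$ poles. For $s,t,\tau>0$ set
\[
x=\frac{s-\tau}{s+\tau},\quad y=\frac{t-\tau}{t+\tau},\quad u=1-x^2,\quad w=\frac{1-xy}{s+t}=\frac{2\tau}{(s+\tau)(t+\tau)},
\]
and consider the following two functions of $s$:
\[
p=wu^\ell\sum_{j<2\ell}(xy)^j,\qquad e=2wu^{\ell-1}x^{2\ell}.
\]
Since $u/2\le1-xy\le2$ and $ux^2\le1/4$, we have
\begin{equation}\label{sandwich}
p\le\frac{u^\ell}{s+t}\le p+e,\qquad e\le4^{3-\ell}\frac u{s+t}.
\end{equation}
Both $p$ and $e$ have the form $P(x)/(s+\tau)$, with $P$ a polynomial of degree less than $4\ell$. On such polynomials the functional $P\mapsto\Lambda(P(x)/(s+\tau))$ is positive, so it is represented by a positive measure $\nu_\tau$ on $[-1,1]$. The function
\[
g_\tau(t)=\int_{(-1,1)}u^\ell\,\frac{s+\tau}{s+t}\,d\nu_\tau(x)
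\]
belongs to $\mathcal S$, and its integrand tends to zero at $x=\pm1$. Put $I_j(\tau,t)=\Lambda(u^j/(s+t))$. By (\ref{sandwich}) both $g_\tau(t)$ and $I_\ell(\tau,t)$ lie between $\Lambda(p)$ and $\Lambda(p+e)$. Hence
\begin{equation}\label{local}
|g_\tau(t)-I_\ell(\tau,t)|\le4^{3-\ell}I_1(\tau,t).
\end{equation}

We claim that for $1\le j\le\ell$
\begin{equation}\label{partition}
\int_0^\infty I_j(\tau,t)\,\frac{d\tau}\tau=\beta_jk(t),\qquad\text{where}\quad\beta_j=2\int_{-1}^1(1-z^2)^{j-1}dz.
\end{equation}
The polynomial $G(x)=2\int_{-1}^x(1-z^2)^{j-1}dz$ satisfies $\tau\partial_\tau G(x)=-u^j$, and $\Lambda$ commutes with $\partial_\tau$. It therefore suffices to find the limits of $\Lambda(G(x)/(s+t))$ as $\tau\to\infty$ and $\tau\to0$. We have $0\le G(x)\le2(1+x)$ and $0\le\beta_j-G(x)\le2(1-x)$, while
\[
\Lambda\Bigl(\frac{1+x}{s+t}\Bigr)=2\,\frac{\tau k(\tau)-tk(t)}{\tau-t},\qquad
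\Lambda\Bigl(\frac{1-x}{s+t}\Bigr)=2\tau\,\frac{k(\tau)-k(t)}{t-\tau}.
\]
The first expression vanishes as $\tau\to\infty$ and the second as $\tau\to0$. The two limits are thus $0$ and $\beta_jk(t)$, which proves (\ref{partition}).

The functions $I_j$ are continuous. Choose Riemann sums for $d\tau/\tau$ on $[1/L,L]$ which approximate the integrals of $I_1$ and $I_\ell$ over this interval within $1/L$, for all $t\in[1/L,L]$. Apply these sums to (\ref{local}), divide by $\beta_\ell$, and let $L\to\infty$ along a subsequence. We obtain $k_*\in\mathcal S$ with
\[
|k_*-k|\le4^{3-\ell}\beta_1\beta_\ell^{-1}k.
\]
Finally $\beta_1=4$ and $\beta_\ell\ge4\int_0^{1/\sqrt\ell}(1-\ell z^2)\,dz=8/(3\sqrt\ell)$. The constant is therefore at most $96\sqrt\ell\,4^{-\ell}\le\delta$.
\end{proof}

\section{The defect of a stochastic mapping}\label{defects}

Let $\rho$ be a positive definite matrix of arbitrary trace, let $A$ be a matrix of the same order, and let $\varphi$ be a function on $\mathbf R_+$. In an eigenbasis of $\rho$ we set
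\[
(X_\varphi)_{ij}=\lambda_j^{-1}\varphi(\lambda_i/\lambda_j)A_{ij},\qquad K^\varphi_\rho(A)=\Tr A^*X_\varphi.
\]
Thus (\ref{metric}) is $K^k$. The matrix $B=X_{\kappa_s}$ solves $\rho B+sB\rho=A$. With
\[
Y=BB^*+sB^*B,\qquad Z=B^*\rho B+sB\rho B^*,
\]
we have $K^{\kappa_s}_\rho(A)=\Tr\rho Y=\Tr Z$.

Consider a pair $(\rho,A)$ of order $p$, a pair $(\sigma,A')$ of order $q$, and a $q\times p$ matrix $V$. Quantities belonging to the second pair are primed, and matrices carry the Hilbert--Schmidt norm. We call the rational function
\begin{equation}\label{defect}
D(s)=\|\rho^{1/2}(BV^*-V^*B')\|^2+s\|(VB-B'V)\rho^{1/2}\|^2
\end{equation}
the \emph{defect} of these data. It is \emph{admissible} if $p,q\le n$ and $p+q\le2n-1$. Expanding the squares gives
\begin{equation}\label{expansion}
D(s)=\Tr V^*VZ+\Tr V\rho V^*Y'-2\Re\Tr B'^*VAV^*.
\end{equation}

The next lemma expresses the loss in (\ref{monotone}) by admissible defects. Saving one dimension in the case $p=q=n$ is what leads to the optimal order in Theorem \ref{optimal}\,(i).

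\begin{lemma}\label{decomposition}
Let $T\colon M_p\to M_q$ be stochastic, where $p,q\le n$, and let $\rho$ and $T(\rho)$ be positive definite. For each $A$ there are finite sums $D_\theta$ of admissible defects such that
\[
K^k_\rho(A)-K^k_{T(\rho)}(T(A))=\lim_{\varepsilon\to0}\int_\varepsilon^1\Lambda_k(D_\theta)\,d\theta
\]
for every smooth real function $k$.
\end{lemma}

\begin{proof}
We shall use that a finite linear combination of values of $k$ and $k'$ vanishes for all $k$ if it vanishes for all $k=\kappa_s$. This is the uniqueness of partial fractions.

If $p+q<2n$, we sum (\ref{expansion}) over the Kraus operators $V$ of $T$, with $(\sigma,A')=(T(\rho),T(A))$. The result is $K^{\kappa_s}_\rho(A)-K^{\kappa_s}_\sigma(A')$, and we may take $D_\theta$ independent of $\theta$.

Let $p=q=n$. Given two Kraus operators $U_1$ and $U_2$, there is a unit vector $(a,b)\in\mathbf C^2$ with $\det(aU_1+bU_2)=0$. Replacing them by $aU_1+bU_2$ and $-\bar bU_1+\bar aU_2$ does not change $T$. Repeating this step we arrive at
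\[
T(X)=UXU^*+\sum_\nu V_\nu XV_\nu^*,
\]
where $U$ is invertible or zero, and each $V_\nu$ is singular and non-zero. We regard $(\rho_\nu,A_\nu)=(V_\nu\rho V_\nu^*,V_\nu AV_\nu^*)$ as a pair on the range of $V_\nu$. There $\rho_\nu$ is positive definite, and the order is at most $n-1$. For $0<\theta\le1$ put
\begin{gather*}
N=\Bigl(U^*U+\theta\sum_\nu V_\nu^*V_\nu\Bigr)^{1/2},\quad
\sigma=U\rho U^*+\theta\sum_\nu\rho_\nu,\quad A'=UAU^*+\theta\sum_\nu A_\nu,\\
\Gamma(\theta)=K^k_{N\rho N}(NAN)-K^k_\sigma(A').
\end{gather*}
Both $N$ and $\sigma$ are positive definite, and $\Gamma(1)$ is the difference we wish to calculate. Moreover $\Gamma(\theta)\to0$ as $\theta\to0$. This follows from unitary covariance if $U$ is invertible, and from $\Gamma(\theta)=\theta\Gamma(1)$ if $U=0$.

We calculate $\Gamma'(\theta)$ for $k=\kappa_s$. Along any smooth path of pairs $(\rho,A)$ the derivative of $K^{\kappa_s}_\rho(A)$ is $2\Re\Tr B^*\dot A-\Tr\dot\rho\,Y$. Let $D''_\nu$ be the defect of $(\rho_\nu,A_\nu)$, $(\sigma,A')$ and the inclusion of the range of $V_\nu$ into $\mathbf C^n$. Then (\ref{expansion}) gives
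\[
\frac d{d\theta}K^{\kappa_s}_\sigma(A')=\sum_\nu\bigl(K^{\kappa_s}_{\rho_\nu}(A_\nu)-D''_\nu(s)\bigr).
\]
Next let $B$, $Y$ and $Z$ refer to $(\tilde\rho,\tilde A)=(N\rho N,NAN)$, and put $G=\dot NN^{-1}$. The derivatives of $\tilde\rho$ and $\tilde A$ are $G\tilde\rho+\tilde\rho G^*$ and $G\tilde A+\tilde AG^*$. Since $\tilde AB^*+\tilde A^*B-\tilde\rho Y=Z$, the derivative of $K^{\kappa_s}_{\tilde\rho}(\tilde A)$ equals $\Tr(G+G^*)Z$. We have $G+G^*=\sum_\nu W_\nu^*W_\nu$, where $W_\nu=V_\nu N^{-1}$ is regarded as a map onto the range of $V_\nu$. Let $D'_\nu$ be the defect of $(\tilde\rho,\tilde A)$, $(\rho_\nu,A_\nu)$ and $W_\nu$. Then (\ref{expansion}) gives
\[
\frac d{d\theta}K^{\kappa_s}_{\tilde\rho}(\tilde A)=\sum_\nu\bigl(K^{\kappa_s}_{\rho_\nu}(A_\nu)+D'_\nu(s)\bigr).
\]
All these defects are admissible. With $D_\theta=\sum_\nu(D'_\nu+D''_\nu)$ we have shown that $\Gamma'(\theta)=\Lambda_k(D_\theta)$ for $k=\kappa_s$.

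Now $K^k_\rho(A)=\langle\xi,k(\Delta)\xi\rangle$, where $\xi=A\rho^{-1/2}$ and $\Delta$ is the positive operator $X\mapsto\rho X\rho^{-1}$. By the usual formula for the derivative of a matrix function, $\Gamma'(\theta)$ is a finite linear combination of values of $k$ and $k'$. The same is true of $\Lambda_k(D_\theta)$. The identity therefore holds for all smooth $k$, and the lemma follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sufficient}]
By (\ref{regularization}) we may assume that $f$ is smooth. Write a defect in eigenbases of $\rho$ and $\sigma$, with eigenvalues $\lambda_i$ and $\mu_i$. Then
\[
(VB-B'V)_{ij}=\sum_{l=1}^p\frac{V_{il}A_{lj}}{\lambda_l+s\lambda_j}-\sum_{l=1}^q\frac{A'_{il}V_{lj}}{\mu_i+s\mu_l}.
\]
Both sums contain a term with denominator proportional to $1+s$, so the entry has at most $p+q-1$ poles. The same holds for the entries of $BV^*-V^*B'$. An admissible defect is thus a sum of functions $|r(s)|^2$ and $s|r(s)|^2$, where $r\in\mathcal R$ has at most $2n-2$ poles. Lemma \ref{test} shows that $\Lambda_k$ is non-negative on each term, and Lemma \ref{decomposition} completes the proof.
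\end{proof}

\section{The three examples}\label{examples}

All the examples are perturbations of $k_0(t)=t^{-1/2}$, for which
\[
\Lambda_{k_0}(R)=\frac1\pi\int_0^\infty R(s)s^{-1/2}ds.
\]
The letter $C$ denotes constants which depend only on $n$ and on fixed intervals and cut-off functions. We write $\|\varphi\|_j$ for the largest of the uniform norms of $\varphi,\varphi',\dots,\varphi^{(j)}$. For a functional $\alpha(\varphi)=\sum_i\alpha_i\varphi(t_i)$ with finitely many distinct \emph{nodes} $t_i>0$ we put
\[
\|\alpha\|^2=\int_1^2|\alpha(\kappa_s)|^2ds.
\]
The first example requires two lemmas.

\begin{lemma}\label{nodes}
Let $J$ and $J'$ be compact intervals in $\mathbf R_+$ with $J$ in the interior of $J'$. Let $\alpha$ have at most $2n$ nodes, and put $r(s)=\alpha(\kappa_s)$.
\begin{enumerate}[(i)]
\item If at most $j$ nodes lie in $J'$, where $1\le j\le2n$, then $|\alpha(\varphi)|\le C\|\varphi\|_{j-1}\|\alpha\|$ for all smooth $\varphi$ supported in $J$.
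\item If no node lies in $J'$, then $r(-t)$ and its first $2n$ derivatives are bounded on $J$ by $C\|\alpha\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $r(s)=P(s)\prod_i(1+t_i)/(s+t_i)$. Each factor in the product lies in $[1/2,1]$ for $1\le s\le2$, so the coefficients of the polynomial $P$ are bounded by $C\|\alpha\|$. For $t_i\notin J'$ each derivative of $(1+t_i)/(t_i-t)$ is bounded on $J$, uniformly in $t_i$. This proves (ii).

Since $\alpha(\varphi)=\Lambda_\varphi(r)$ and $\varphi$ vanishes at the nodes outside $J'$, formula (\ref{divided}) expresses $\alpha(\varphi)$ as $\pm\prod_{t_i\in J'}(1+t_i)$ times the divided difference of
\[
\varphi(t)P(-t)\prod_{t_i\notin J'}\frac{1+t_i}{t_i-t}
\]
at the nodes in $J'$. This proves (i).
\end{proof}

Fix non-degenerate compact intervals $J_1\subset\dots\subset J_5=[2,2^{1+1/n}]$, each in the interior of the next. To the data of a defect $D$ we attach the pair of matrices
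\[
\Xi(\varphi)=\bigl(\rho^{1/2}(X_\varphi V^*-V^*X'_\varphi),\;(VX_\varphi-X'_\varphi V)\rho^{1/2}\bigr),
\]
written in eigenbases of $\rho$ and $\sigma$. Each entry is a functional of $\varphi$ with at most $p+q-2$ nodes different from $1$. We put $\|\Xi\|^2=\int_1^2\|\Xi(\kappa_s)\|^2ds$ and note that
\begin{equation}\label{control}
\|\Xi\|^2\le C\Lambda_{k_0}(D).
\end{equation}
Counting nodes would give an estimate for $\Xi(\varphi)$ with about $2n$ derivatives of $\varphi$. The point of the next lemma is that half of them suffice.

\begin{lemma}\label{key}
For an admissible defect and a smooth function $\varphi$ supported in $J_3$ we have $\|\Xi(\varphi)\|\le C\|\varphi\|_{n-2}\|\Xi\|$.
\end{lemma}

\begin{proof}
Form a bipartite graph on the rows and columns of $A$ by joining row $i$ to column $j$ when $\lambda_i/\lambda_j\in J_5$. Let $S$ and $S'$ be the sets of rows and columns in a connected component, one of them possibly empty. A row $i\in S$ and a column $j\in S'$ are joined by a path with $2a+1$ edges, where $a\le n-1$. Hence
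\[
1<2^{1-a/n}\le\lambda_i/\lambda_j\le2^{1+(a+1)/n}\le4.
\]
It follows that $S\cap S'=\emptyset$, so $|S|+|S'|\le p$. It also follows that the eigenvalues indexed by $S\cup S'$ lie in $[\lambda/4,\lambda]$, where $\lambda$ is the largest of them. In the same way a component $(Q,Q')$ of the graph of $\sigma$ satisfies $|Q|+|Q'|\le q$.

Let $\varphi$ be any function supported in $J_5$. Then $X_\varphi$ is the direct sum of its blocks $X$ with index sets $S\times S'$, and $X'_\varphi$ is the direct sum of its blocks $X'$ with index sets $Q\times Q'$. For a pair of components, let $V_1$ and $V_0$ be the blocks of $V$ with index sets $Q\times S$ and $Q'\times S'$, and put
\begin{align*}
F&=V_1X-X'V_0,& F'&=XV_0^*-V_1^*X',\\
H&=|V_1|X-X|V_0|,& H'&=|V_1^*|X'-X'|V_0^*|.
\end{align*}
Up to a factor of at most $4$, the quantity $\|\Xi(\varphi)\|^2$ equals the sum of $\lambda(\|F\|^2+\|F'\|^2)$ over all pairs of components.

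Add zero rows and columns so that $V_1$ and $V_0$ become square, and choose bases in which they are diagonal with entries $a_i\ge0$ and $b_j\ge0$. Dropping the indices, the entries of the four matrices are
\[
F=aX-bX',\quad F'=bX-aX',\quad H=(a-b)X,\quad H'=(a-b)X'.
\]
Consequently
\[
(a+b)H=aF-bF',\qquad(a+b)H'=bF-aF',\qquad F-F'=H+H'.
\]
Therefore $\|F\|+\|F'\|$ is comparable, with absolute constants, both to $\|F\|+\|H\|+\|H'\|$ and to $\|F'\|+\|H\|+\|H'\|$.

We return to the eigenbases and count nodes. An entry of $H$ involves one row and one column of $X$, so it has at most $|S|+|S'|-1\le n-1$ nodes. The same bound holds for $H'$. The entries of $F$ have at most $|S|+|Q'|$ nodes, and those of $F'$ have at most $|S'|+|Q|$ nodes. The sum of these two numbers is at most $2n-1$, so one of them is at most $n-1$.

Collect $H$, $H'$ and the corresponding one of $F$ and $F'$, multiplied by $\lambda^{1/2}$, for all pairs of components. We obtain a vector $\tilde\Xi(\varphi)$ whose entries are functionals with at most $n-1$ nodes, and whose norm is comparable to $\|\Xi(\varphi)\|$ for every $\varphi$ supported in $J_5$.

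Finally let $\varphi$ be supported in $J_3$, and choose a smooth $\chi_1$ which is supported in $J_4$ and equal to $1$ on $J_3$. For an entry $\beta$ of $\tilde\Xi$ we have $\beta(\varphi)=\beta(\chi_1P)$, where $P$ is a polynomial of degree at most $n-2$ interpolating $\varphi$ at the nodes of $\beta$ in $J_4$. By Newton's formula $P$ can be chosen with coefficients bounded by $C\|\varphi\|_{n-2}$. Hence
\[
\|\Xi(\varphi)\|\le C\|\tilde\Xi(\varphi)\|\le C\|\varphi\|_{n-2}\sum_{j=0}^{n-2}\|\tilde\Xi(\chi_1t^j)\|\le C\|\varphi\|_{n-2}\sum_{j=0}^{n-2}\|\Xi(\chi_1t^j)\|.
\]
The last sum is at most $C\|\Xi\|$ by Lemma \ref{nodes}\,(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}\,(i)]
Let $\psi$ be a smooth real function supported in $J_1$, and put $g(t)=\psi(t)\cos\omega t$, where $\omega\ge1$. We claim that every admissible defect satisfies
\begin{equation}\label{stability}
|\Lambda_g(D)|\le C_1\omega^{2n-3}\Lambda_{k_0}(D),
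\end{equation}
with $C_1$ depending only on $n$ and $\psi$.

The defect is a sum of at most $2n^2$ terms $|r|^2$ and $s|r|^2$, where $r(s)=\alpha(\kappa_s)$ and $\alpha$ is an entry of $\Xi$. By (\ref{divided}) we have $\Lambda_g(s|r|^2)=-\Lambda_{tg}(|r|^2)$, and $tg(t)$ has the same form as $g$. In view of (\ref{control}) it suffices to bound $|\Lambda_g(|r|^2)|$ by $C\omega^{2n-3}\|\Xi\|^2$.

Choose a smooth $\chi$ which is supported in $J_3$ and equal to $1$ on $J_2$. Write $r=r_1+r_2$ with $r_1(s)=\alpha(\chi\kappa_s)$. The nodes belonging to $r_2$ lie outside $J_2$, so $\Lambda_g(|r_2|^2)=0$. By Lemma \ref{nodes}\,(i) the norms of $r_1$ and $r_2$ in $L^2[1,2]$ are at most $C\|\alpha\|$. Part (ii) of that lemma then bounds the derivatives of $r_2(-t)$ on $J_1$ by $C\|\alpha\|$. At most $2n-3$ nodes of $\alpha$ lie in $J_5$, so another application of part (i) gives
\[
|\Lambda_g(r_1\overline{r_2})|=\bigl|\alpha\bigl(g(t)\overline{r_2(-t)}\bigr)\bigr|\le C\omega^{2n-4}\|\Xi\|^2.
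\]
For the remaining term we write $g(t)=\int\hat g(\xi)e^{i\xi t}d\xi$. The divided difference of $e^{i\xi t}$ at $t$ and $t'$ is $i\xi\int_0^1e^{i\theta\xi t}e^{i(1-\theta)\xi t'}d\theta$. Lemma \ref{key} therefore yields
\begin{align*}
|\Lambda_g(|r_1|^2)|&\le\int|\xi\hat g(\xi)|\int_0^1|\alpha(\chi e^{i\theta\xi t})|\,|\alpha(\chi e^{-i(1-\theta)\xi t})|\,d\theta\,d\xi\\
&\le C\|\Xi\|^2\int|\hat g(\xi)|(1+|\xi|)^{2n-3}d\xi\le C\omega^{2n-3}\|\Xi\|^2.
\end{align*}
This proves (\ref{stability}).

Now let $\psi=1$ on a subinterval $J_0$ of $J_1$, and put
\[
k=k_0+\eta(g+g^\#),\qquad\eta=\frac{\omega^{3-2n}}{2C_1}.
\]
For large $\omega$ the function $f=1/k$ is smooth, positive and symmetric. The forms $K^{g^\#}$ and $K^g$ agree on self-adjoint matrices, so there $K^k=K^{k_0+2\eta g}$. This metric is monotone by (\ref{stability}) and Lemma \ref{decomposition}. Thus $f\in\mathcal F_n$.

On $J_0$ the derivatives of $k$ of order at most $2n-3$ remain bounded as $\omega\to\infty$, and hence
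\[
f^{(2n-2)}(t)=-\frac{k^{(2n-2)}(t)}{k(t)^2}+O(1)=\frac{(-1)^n\omega\cos\omega t}{2C_1k(t)^2}+O(1).
\]
This takes positive values for large $\omega$. By Hein\"avaara's criterion with $q=1$, a smooth function in $\mathcal C_{n-1}$ satisfies $f^{(2n-2)}\le0$. Therefore $f\notin\mathcal C_{n-1}$.
\end{proof}

The other two examples are of the form
\begin{equation}\label{family}
k(t)=t^{-1/2}\bigl(1+\eta\cos(\omega\log t)\bigr),\qquad|\eta|<1,
\end{equation}
for which $f=1/k$ is smooth, positive and symmetric.

\begin{proof}[Proof of Theorem \ref{optimal}\,(ii)]
We first show that $k^{(2n-2)}(1)\ge0$ for every smooth $f\in\mathcal F_n$. Let $H$ be the adjacency matrix of the path with vertices $1,\dots,n$. Put $\rho=(1+\varepsilon H)/n$ and $A=E_{11}-\rho$, and let $T$ be the pinching with respect to $E_{nn}$, which deletes the last edge. If $\nu$ is the spectral measure of $H$ in the first basis vector, then
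\[
K_\rho(A)=n\iint c(1+\varepsilon x,1+\varepsilon y)\,d\nu(x)\,d\nu(y)-k(1).
\]
The same formula holds for $K_{T(\rho)}(T(A))$ with the spectral measure of $T(H)$. The moments of the two measures count closed walks from the first vertex. They agree up to order $2n-3$, and at order $2n-2$ the moment of $\nu$ is larger by one. Since $c(x,1)=c(1,x)=k(x)$, Taylor's formula gives
\[
0\le K_\rho(A)-K_{T(\rho)}(T(A))=\frac{2n\,k^{(2n-2)}(1)}{(2n-2)!}\,\varepsilon^{2n-2}+O(\varepsilon^{2n-1}),
\]
which proves the assertion.

Let $g(t)=t^{-1/2+i\omega}$ with $\omega\ge1$. For every non-negative function $R(s)=P(s)/(s+\tau)^{2n-2}$ in $\mathcal R$ we have
\[
|\Lambda_g(R)|\le C_2\,\omega^{2n-3}\Lambda_{k_0}(R).
\]
Indeed, a dilation reduces this to $\tau=1$. The left hand side then involves only derivatives of $g$ at $1$ of order at most $2n-3$, and all norms on the numerators $P$ are equivalent. By Lemma \ref{test} the choice $\eta=\pm\omega^{3-2n}/C_2$ in (\ref{family}) gives $f\in\mathcal P_{n-1}$ for large $\omega$. But
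\[
k^{(2n-2)}(1)=(-1)^{n-1}\eta\,\omega^{2n-2}+O(1)
\]
is negative for large $\omega$ and one of the two signs. For this sign $f\notin\mathcal F_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}\,(iii)]
Put $m=2n-2$, and take $\omega=3m$ and $\eta=3/\cosh\pi\omega$ in (\ref{family}). The formula $t^{-z}=\pi^{-1}\sin\pi z\int_0^\infty s^{-z}(s+t)^{-1}ds$, with $z=1/2$ and $z=1/2+i\omega$, gives
\[
\Lambda_k(R)=\frac1\pi\int_{-\infty}^\infty F(v)(1+3\cos\omega v)\,dv,\qquad F(v)=e^{v/2}R(e^v).
\]
Let $R$ be as in Lemma \ref{test}\,(iii), and substitute $\cos\theta=(e^v-\tau)/(e^v+\tau)$ with $0<\theta<\pi$. Then $F$ becomes an odd trigonometric polynomial in $\theta$ of degree at most $2m$, and $|dv/d\theta|\ge2$. By Bernstein's inequality in $L^1$ \cite{Zyg}, the total variation of $F$ is at most
\[
2m\int_0^\pi F\,d\theta\le m\int F\,dv.
\]
Integration by parts now gives $|\int F\cos\omega v\,dv|\le\frac13\int F\,dv$. Hence $\Lambda_k(R)\ge0$, and $f\in\mathcal P_{2n-2}\subseteq\mathcal F_n$.

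Suppose that $k_*=c_h(\,\cdot\,,1)\in\mathcal S$ satisfies $|k_*-k|\le\delta k$ with $\delta<\infty$. The function $u(v)=e^{v/2}k_*(e^v)$ is bounded. It is therefore the convolution of $w(v)=1/(2\cosh(v/2))$ with a positive measure $\nu$ on $\mathbf R$ whose mass on unit intervals is uniformly bounded. The function $\phi(v)=1-\cosh(\pi\omega)\cos\omega v$ satisfies $(\phi*w)(v)=\pi(1-\cos\omega v)\ge0$. Thus
\[
\int_{-L}^L\phi u\,dv=\int_{[-L,L]}\phi*w\,d\nu+O(1)
\]
is bounded below as $L\to\infty$. On the other hand, the mean value of $\phi(v)(1+\eta\cos\omega v)$ is $-1/2$, and this function differs from $\phi u$ by at most $\delta(1+\eta)|\phi|\le2\delta\cosh\pi\omega$. We conclude that
\[
\delta\ge\frac1{4\cosh\pi\omega}\ge\frac14e^{-6\pi(n-1)}>e^{-6\pi n}.\qedhere
\]
\end{proof}

\end{document}
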